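# Tight Bounds on the Complexity of Geodesic Spanners using Steiner Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The links of a geodesic spanner are shortest paths in a polygonal domain, and its *complexity* is the total number of line segments in its links. De Berg, Ophelders, Parada, Staals, and Wulms gave upper and lower bounds on the complexity that can be achieved with $k$ Steiner points, and asked to close the gap between them. We close it for every constant spanning ratio $\sigma>1$ that is not an integer. For $n$ sites in a polygonal domain with $m$ vertices and any $k\ge 0$, the worst-case complexity of the best $\sigma$-spanner is
$$\Theta\left(m\left(1+\frac{\min\{n,m\}}{k+1}\right)^{2/\lfloor\sigma\rfloor}+n\right).$$
The upper bound holds in domains with holes, and every link is a true shortest path. The lower bound holds in simple polygons, even if links may be arbitrary paths. For edge-weighted trees we obtain the corresponding tight bound for all constants $\sigma\ge1$, integers included.

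## 1 Introduction

Let $S$ be a set of $n$ point *sites* in a polygonal domain $P$ with $m$ vertices, and let $d(p,q)$ be the length of a shortest path from $p$ to $q$ inside $P$. A *geodesic $\sigma$-spanner* is a graph $\mathcal G$ on $S$ whose edges, called *links*, are shortest paths in $P$, and in which $d_{\mathcal G}(p,q)\le\sigma\, d(p,q)$ for all sites $p,q$. We call $\sigma$ the *spanning ratio* and the number of links the *size*. A ratio below $2$ may force size $\Omega(n^2)$ [1]. For ratio $2+\varepsilon$, Abam, de Berg, and Seraji [2] achieved size $O(n\log n)$, and Bhore et al. [5] reduced this to $O(n)$.

A small size does not give a short description, since one link may bend at $\Omega(m)$ vertices. De Berg, van Kreveld, and Staals [4] therefore introduced the *complexity* of a spanner: the number of segments of a link, summed over all links. For each integer $t\ge1$ they obtained complexity $O(mn^{1/t}+n\log^2n)$ with ratio $2\sqrt2\,t$ in a simple polygon. With *relaxed* spanners, whose links may be arbitrary paths, they obtained ratio $2t+\varepsilon$ in a simple polygon and $6t$ in a polygonal domain. They left open whether $2t+\varepsilon$ is possible in the presence of holes.

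De Berg, Ophelders, Parada, Staals, and Wulms [3] allowed the spanner to have $k\le n$ additional vertices, called *Steiner points*. With the same three ratios they achieved complexity
$$O\big(m(n/k)^{1/t}(\log k)^{1+1/t}+n\log^2n\big).$$
In edge-weighted trees they achieved ratio $2t$ with complexity $O(m(n/k)^{1/t}+n\log(n/k))$. Their lower bounds are $\Omega(m(n/k)^2)$ for ratio $2-\varepsilon$, $\Omega(mn/k)$ for ratio $3-\varepsilon$, and $\Omega(m(n/k)^{1/(t+1)})$ for ratio $t-\varepsilon$. For large ratios, the exponents in their upper and lower bounds thus differ by a factor of about two in trees, and about six in polygonal domains.

**Problem Statement.** Steiner points may be placed anywhere in $P$, and only distances between sites have to be preserved. For $n\ge2$ and $k\ge0$, let $C_\sigma(m,n,k)$ be the least number such that any set of at most $n$ sites, in any polygonal domain with at most $m$ vertices, has a geodesic $\sigma$-spanner with at most $k$ Steiner points and at most that complexity. We want to determine $C_\sigma(m,n,k)$ up to a factor that depends only on $\sigma$.

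**Our Contributions.** For an integer $t\ge1$, let
$$F_t(m,n,k)=m\left(1+\frac{\min\{n,m\}}{k+1}\right)^{2/t}+n .$$
We prove that $C_\sigma=\Theta(F_t)$ whenever $t<\sigma<t+1$. That is, ratio $t+\varepsilon$ can always be achieved with complexity $O(F_t)$ (Theorem 21), and no ratio below $t+1$ allows a better bound (Theorem 6).

In a polygonal domain, complexity $O(m(n/k)^{1/t}+n)$ is thus achieved with ratio $2t+\varepsilon$ instead of $6t$, without logarithmic factors and without relaxing the links. The case $k=0$ answers the question from [4]. The lower bound for ratio $t-\varepsilon$ rises to $\Omega(m(n/k)^{2/(t-1)})$ when $m\ge n$. In trees we achieve ratio exactly $t$ (Theorem 5), which is new for odd $t\geq 3$. In polygons we do not settle integer ratios, and we do not match the near-linear construction times of [3, 4].

The exponent $2/t$ comes from the trade-off between lightness and hop-diameter of Bhore and Milenković [6]. Our results for trees, and our lower bounds, follow by combining their ideas with the constructions of [3, 4].

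The main work is the upper bound in polygonal domains. The constructions of [3, 4] split the domain recursively, which costs logarithmic factors. Moreover, when there are holes, a shortest path between two sites of a subdomain may leave that subdomain. We do not split the domain. We choose $O(h)$ points, called *hubs*, such that every ball without hubs contains fewer than $m/h$ polygon vertices. A link that is covered by a constant number of such balls has complexity $O(m/h+1)$, so it is enough to count links. We prove two statements about such links.

- The hubs have a $(1+\varepsilon)$-spanner with $O(h)$ Steiner points and $O(h)$ such links (Lemma 13).
- With $O(n)$ such links, the problem reduces to one on $O(h)$ sites, at the price of adding about $2$ to the spanning ratio (Lemma 18).

We use two known theorems on planar graphs, due to Bousquet et al. [8] and to Bourneuf and Pilipczuk [7]. Both are stated in Section 4.1.

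**Organization.** Section 2 treats trees, beginning with the lower bound. Section 3 transfers this bound to simple polygons. Section 4 proves the upper bound for polygonal domains, and Section 5 lists open questions. Hidden constants may depend on $t$, $\sigma$, and $\varepsilon$.

## 2 Steiner spanners for trees

In this section the sites are the $n$ leaves of an edge-weighted tree $T$ with $m$ vertices. A link is a path in $T$, and its complexity is its number of edges. Steiner points may lie at vertices or on edges.

### 2.1 Complexity lower bounds

The bounds in [3, 4] rest on a result of Dinitz, Elkin, and Solomon [11] about graphs on a line. We use the following sharper result instead. For constant $t$ it has a short proof, which we include.

**Lemma 1** (Bhore and Milenković [6])**.** *Let $t\ge1$ be a constant and $s\ge2$. If every two vertices of a graph on $\{1,\dots,s\}$ are joined by a path of at most $t$ edges, then the lengths $|i-j|$ of its edges $ij$ sum to $\Omega(s^{1+2/t})$.*

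*Proof.* Write the sum as $sL$. Connectivity gives $L\ge1/2$, so we may assume that $s$ is large. Let $a=\lfloor t/2\rfloor$ and $R=40tL$. At most $sL/R^i$ edges have length at least $R^i$. Call a vertex *bad* if, for some $1\le i\le a$, it is within distance $2R^{i-1}$ of an endpoint of such an edge. There are at most $10asL/R\le s/8$ bad vertices. By induction, a path of $i\le a$ edges that starts at a good vertex ends within distance $2R^i$ of it.

If $4R^a\ge s/6$, then $a\ge1$ and $L=\Omega(s^{1/a})$, which suffices. Otherwise, consider the $\Omega(s^2)$ pairs of good vertices at distance at least $s/3$. None of them is joined by a path of at most $2a$ edges. Hence $t=2a+1$, and each pair is joined by a path whose middle edge has length at least $s/6$. There are at most $6L$ such edges, and each is the middle edge for $O(R^{2a})$ pairs. Thus $L^t=\Omega(s^2)$. ∎

**Lemma 2.** *Let $t\ge1$ be an integer and $1\le\sigma<t+1$. For all $2\le n\le m$ and $k\ge0$, there is a tree with $O(m)$ vertices and at most $n$ leaves for which every $\sigma$-spanner with at most $k$ Steiner points has complexity $\Omega\big(m(1+n/(k+1))^{2/t}\big)$.*

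*Proof.* If $n<4k+2$, the claimed bound is $\Omega(m)$, and a path with $m$ edges proves it. Otherwise let $s=\lfloor n/(2k+1)\rfloor\ge2$ and $M=\lfloor m/n\rfloor$. Choose $\xi>0$ with $\sigma(2+\xi)<2(t+1)$.

We use combs with long handles, like the pitchforks of [3]. The *spine* of a comb is a path of $(s-1)M$ edges with total weight $\xi$. At every $M$-th vertex of the spine we attach a *tooth* of weight $1$ that ends in a site, so there are $s$ teeth. At one end of the spine we attach a *handle* of weight $t+1$. We take $2k+1$ combs and join the far ends of their handles by a path. These ends do not belong to the combs.

At least $k+1$ combs contain no Steiner point. Two sites of such a comb must be joined in the spanner by a path of length less than $2(t+1)$. This path cannot visit a spanner vertex outside the comb. Each of its links thus has length at least $2$, so it has at most $t$ links. A link between teeth $i$ and $j$ has complexity at least $|i-j|M$. By Lemma 1, these combs contribute $\Omega((k+1)Ms^{1+2/t})$ in total, as claimed. ∎

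### 2.2 A low complexity Steiner spanner

The *load* of a set of links is the largest number of links that use one edge of $T$. Complexity is at most $m$ times the load. We begin with a standard decomposition.

**Lemma 3.** *Let $T$ have maximum degree three, let $n$ of its leaves be sites, and let $s\ge1$ be an integer. We can mark at most $2n/(s+1)$ vertices such that cutting $T$ at these vertices gives $O(n/s+1)$ edge-disjoint subtrees, each with at most $s$ sites and at most two marked vertices.*

*Proof.* Root $T$ at a point that is not a site. Repeatedly mark a lowest vertex that has more than $s$ remaining sites below it, and discard those sites. This marks at most $n/(s+1)$ vertices. Then mark the lowest common ancestors of all pairs of marked vertices, which at most doubles their number. Each subtree now has at most one marked vertex at its top and at most one other marked vertex. The degree bound limits the number of subtrees. ∎

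Any tree with sites at arbitrary vertices can be brought into this form by inserting edges of weight zero, and we do so without further mention.

The next construction lowers $t$ by two in each step, like that of Bhore and Milenković [6]. As in [4], a separating vertex is replaced by a site nearest to it.

**Lemma 4.** *For every integer $t\ge1$, any $n$ vertices of a tree have a $t$-spanner without Steiner points of load $O(n^{2/t})$.*

*Proof.* For $t=1$, take all links.

For $t=2$, take a vertex $o$ such that every component of $T-o$ has at most $n/2$ sites. Link all sites to a site $c$ nearest to $o$, and recurse on the components. If the path from $p$ to $q$ contains $o$, then $d(p,c)+d(c,q)\le d(p,q)+2d(c,o)\le2d(p,q)$. The load is at most $n+n/2+\dots\le2n$.

For $t\ge3$, apply Lemma 3 with $s=\lceil n^{2/t}\rceil$ and build a $2$-spanner in each subtree. For each subtree with sites and each marked vertex $b$ in it, choose a site of the subtree nearest to $b$ as a *leader*. Link all sites of the subtree to its at most two leaders. Finally, build a $(t-2)$-spanner on the $O(n^{1-2/t})$ leaders. The load is $O(s)+O((n^{1-2/t})^{2/(t-2)})=O(n^{2/t})$.

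Let $p$ and $q$ lie in different subtrees. Their path leaves the first subtree at some $b$ and enters the last at some $b'$. The corresponding leaders satisfy $d(p,c)\le2d(p,b)$, $d(q,c')\le2d(q,b')$, and $d(c,c')\le d(p,q)$. Hence $d_{\mathcal G}(p,q)\le2d(p,q)+(t-2)d(p,q)$. ∎

**Theorem 5.** *Let $T$ be a tree with $n$ leaves and $m$ vertices, and let $t\ge1$ be an integer constant. For every $k\ge0$, the leaves have a $t$-spanner with at most $k$ Steiner points and complexity $O\big(m(1+n/(k+1))^{2/t}\big)$. This is worst-case optimal for every spanning ratio in $[t,t+1)$.*

*Proof.* Apply Lemma 3 with $s=\lceil2n/(k+1)\rceil$ and make the at most $k$ marked vertices Steiner points. In each subtree, apply Lemma 4 to its sites and marked vertices. Every path between sites splits at marked vertices into paths within subtrees, so the union is a $t$-spanner. Its load is $O(s^{2/t})$. Optimality is Lemma 2. ∎

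## 3 Steiner spanners in simple polygons

The upper bound for simple polygons is a special case of Theorem 21. Here we transfer the lower bound.

**Theorem 6.** *Let $t\ge1$ be an integer and $1\le\sigma<t+1$. For all $m\ge3$, $n\ge2$, and $k\ge0$, there are at most $n$ sites in a simple polygon with at most $m$ vertices for which every $\sigma$-spanner with at most $k$ Steiner points has complexity $\Omega(F_t(m,n,k))$. This also holds for relaxed spanners.*

*Proof.* Connecting $n$ sites takes $n-1$ links. It thus suffices to prove the first term of $F_t$, and we may assume that $m$ is large. Take the tree of Lemma 2 with parameters $m'$ and $\min\{n,m'\}$, where $m'$ is a small constant fraction of $m$.

Draw each spine as a tiny $x$-monotone zigzag, with the teeth pointing down and the handle pointing up, such that these edges have their weights as lengths. If the tree is a path, draw all of it as a zigzag. Thicken the drawing to a simple polygon with $O(m')\le m$ vertices.

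As the width tends to zero, geodesic distances tend to tree distances. For a small enough width, the strict inequality $\sigma(2+\xi)<2(t+1)$ therefore still forces paths of at most $t$ links in each comb without Steiner points. Moreover, no segment in the polygon meets the cross-sections at the midpoints of two different zigzag edges. Every path between teeth $i$ and $j$ thus has at least $|i-j|M$ segments, and the count of Lemma 2 applies. ∎

## 4 Steiner spanners in polygonal domains

Let $P$ be a closed connected region bounded by disjoint simple polygons, with vertex set $V$. For $a,b\in P$, let $\pi(a,b)$ be a shortest path. It bends only at points of $V$. All balls are geodesic balls.

The *overlay* of finitely many polygonal paths in $P$ is the plane graph formed by their union, with vertices at their endpoints, bends, and intersections, and with Euclidean edge lengths. Distances in an overlay are at least the distances in $P$.

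We fix a constant $\delta\in(0,1/100]$, to be chosen at the end in terms of $t$ and $\varepsilon$. Hidden constants may depend on $\delta$. The *scale* of two distinct points $p,q$ is the number $\Delta=2^j$, with $j\in\mathbb Z$, for which $\Delta/2<d(p,q)\le\Delta$.

### 4.1 Hubs and stars

For a finite nonempty set $N\subset P$ of *hubs*, write $\rho(x)=d(x,N)$. We call $N$ *$h$-dense* if every open ball that misses $N$ contains fewer than $m/h$ points of $V$. Supersets of $h$-dense sets are $h$-dense.

**Theorem 7** (Bousquet et al. [8])**.** *There is a constant $c$ with the following property. If a family of balls, of arbitrary radii, in an unweighted planar graph has at most $\nu$ pairwise disjoint members, then some set of at most $c\nu$ vertices meets all balls of the family.*

**Lemma 8.** *For every real $h\ge1$ there is an $h$-dense set of $O(h)$ points.*

*Proof.* Call a closed ball *heavy* if it contains at least $m/h$ points of $V$. Take finitely many heavy balls, with centers $x_i$ and radii $r_i$, and let $\xi>0$. Overlay the paths $\pi(x_i,v)$ for $v\in V$, and subdivide each edge of length $\ell$ into $\lceil\ell/\zeta\rceil$ equal edges.

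In the resulting unweighted graph, consider the ball of radius $\lfloor(r_i+\xi)/\zeta\rfloor$ around $x_i$. It lies within geodesic distance $r_i+\xi$ of $x_i$. For small $\zeta$, it contains all polygon vertices of the $i$-th heavy ball. At most $h$ of these graph balls are pairwise disjoint, so by Theorem 7 some $\lfloor ch\rfloor$ points meet them all.

The space $P^{\lfloor ch\rfloor}$ is compact. Letting $\xi\to0$ shows that every finite family of heavy balls is met by $\lfloor ch\rfloor$ points, and the finite intersection property extends this to all heavy balls. Finally, an open ball with at least $m/h$ points of $V$ contains a heavy ball. ∎

Two points $a,b$ are *close* if $d(a,b)\le\rho(a)+\rho(b)$. The path $\pi(a,b)$ is *clear* if $\rho(x)\ge\delta\,d(a,b)$ for all its points $x$.

**Observation 9.** *Let $N$ be $h$-dense. If $a$ and $b$ are close, or if $\pi(a,b)$ is clear, then the link $\pi(a,b)$ has complexity $O(m/h+1)$.*

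*Proof.* In the first case, all points of the path but at most one lie in the open balls of radii $\rho(a)$ and $\rho(b)$ around $a$ and $b$. In the second case, the path is covered by $\lceil1/\delta\rceil$ open balls of radius $\delta\,d(a,b)$ centered on it. All these balls miss $N$. ∎

For the second tool, consider a totally ordered partition of the vertices of an edge-weighted graph. A part $Y$ is *weakly $r$-reachable* from a part $X$ if some path of length at most $r$ from $X$ to $Y$ visits no part that precedes $Y$.

**Theorem 10** (Bourneuf and Pilipczuk [7])**.** *For every $\lambda>1$ there is a constant $c$ with the following property. For every edge-weighted planar graph and every $D>0$, there is a totally ordered partition of the vertices into parts of diameter at most $D$ such that at most $c$ parts are weakly $\lambda D$-reachable from each part.*

A *star* on a finite set $U\subset P$ consists of a *center* in $P$, a scale, and a nonempty subset of $U$, its *members*. The *total size* of a family of stars is the sum of their numbers of members. The next lemma plays the role that the tree covers of Chang et al. [9] play in [5]. We need the additional property that the centers lie near prescribed paths.

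**Lemma 11.** *Let $\Gamma$ be a finite family of polygonal paths in $P$, each joining two distinct points $p,q\in U$ and having length at most $2d(p,q)$. There is a family of stars on $U$, of total size $O(|U|)$, with the following property. If $\gamma\in\Gamma$ has endpoints $p,q$ of scale $\Delta$, then some star of scale $\Delta$ has its center within distance $\delta\Delta$ of $\gamma$, and has members $p'$ and $q'$ within distance $\delta\Delta$ of $p$ and $q$, respectively.*

*Proof.* Let $U_j=U$ for very negative $j$. In general, let $U_j$ be a maximal subset of $U_{j-1}$ with pairwise distances greater than $\delta2^j/4$. Every point of $U$ is within distance $\delta2^j/2$ of $U_j$. Call $u\in U_j$ *active at $j$* if another point of $U_j$, its *partner*, lies within distance $2^{j+1}$.

Let $J=\lceil\log_2(16/\delta)\rceil$. Points of $U_{j+J}$ are more than $2^{j+2}$ apart. Those that are active at $j$ thus have distinct partners in $U_j\setminus U_{j+J}$. Hence at most $2|U_j\setminus U_{j+J}|$ points are active at $j$, and these numbers sum to at most $2J|U|$ over all $j$.

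Fix $\Delta=2^j$. For each $\gamma\in\Gamma$ with endpoints $p,q$ of scale $\Delta$, take $p',q'\in U_j$ within distance $\delta\Delta/2$ of $p,q$. These points are distinct and active at $j$. Extend $\gamma$ by shortest paths to a walk $\gamma'$ from $p'$ to $q'$, of length at most $3\Delta$. Apply Theorem 10 to the overlay of these walks, with $D=\delta\Delta/2$ and $\lambda D=3\Delta$.

For each part $Y$, form a star of scale $\Delta$ centered at any vertex of $Y$. Its members are the endpoints of walks from whose parts $Y$ is weakly $3\Delta$-reachable. Stars without members are discarded. Each active point joins $O(1)$ stars of this scale, which bounds the total size.

Among the parts met by $\gamma'$, the first in the order is weakly reachable from the parts of both $p'$ and $q'$. The center of its star is within distance $\delta\Delta/2$ of $\gamma'$, and thus within distance $\delta\Delta$ of $\gamma$. ∎

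Two distinct members $u,v$ of a star with center $x$ form a *demand pair* if $d(u,x)+d(x,v)\le2d(u,v)$.

**Corollary 12.** *There is a family of stars on $S$, of total size $O(n)$, with the following property. If a graph $\mathcal G$ satisfies $d_{\mathcal G}(u,v)\le\sigma\,(d(u,x)+d(x,v))$ for every star, with center $x$, and every demand pair $u,v$ of that star, then $\mathcal G$ is a $(1+16\delta)\sigma$-spanner for $S$.*

*Proof.* Apply Lemma 11 to the paths $\pi(p,q)$ between sites. For sites $p,q$ at distance $\ell>0$, we obtain $x,p',q'$ with
$$d(p,p'),\ d(q,q')\le2\delta\ell\qquad\text{and}\qquad d(p',x)+d(x,q')\le(1+8\delta)\ell .$$
Since $d(p',q')\ge(1-4\delta)\ell$, this is a demand pair. Let $\sigma'=(1+16\delta)\sigma$. Induction on $\ell$ gives $d_{\mathcal G}(p,q)\le4\delta\sigma'\ell+(1+8\delta)\sigma\ell\le\sigma'\ell$. ∎

### 4.2 Placing the Steiner points

We first connect the hubs to each other, using only links between close points.

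**Lemma 13.** *Every set $N$ of hubs has a $(1+100\delta)$-spanner with $O(|N|)$ Steiner points and $O(|N|)$ links, in which the endpoints of every link are close.*

*Proof.* As in the analysis of cone-based spanners [10], it suffices to make one good step from any hub $p$ towards any other hub $q$.

*Choosing the step.* Let $v\ne p$ be the first point on $\pi(p,q)$ with $\rho(v)\le\delta\,d(p,v)$. It exists because $\rho(x)=d(p,x)$ near $p$, and $\rho(q)=0$. Let $\ell=d(p,v)$, and let $z$ be a hub nearest to $v$. Then
$$(1-\delta)\ell\le d(p,z)\le(1+\delta)\ell\qquad\text{and}\qquad d(z,q)\le d(p,q)-(1-\delta)\ell. \tag{1}$$
Let $\gamma_{pq}$ follow $\pi(p,q)$ up to $v$, and then $\pi(v,z)$. Its length is at most $(1+\delta)\ell\le2d(p,z)$, and the scale $\Delta$ of $p,z$ is at most $3\ell$.

Put $\eta=\delta^2/4$. At scale $\Delta$, call a point $x$ *low* if $\rho(x)\le\eta\Delta$. The *price* of a path is its length plus four times the length of its low part. After its initial part of length $\delta\ell$, and up to $v$, the path $\gamma_{pq}$ satisfies $\rho\ge\delta^2\ell>\eta\Delta$. Its low part thus has length at most $2\delta\ell$.

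Apply Lemma 11 to all paths $\gamma_{pq}$. For $\gamma_{pq}$ we obtain a star with members $p',z'$ whose center $x$ is within distance $\delta\Delta$ of a point $g$ of $\gamma_{pq}$. We define two *legs*, both of length at most $3\Delta$:

- one runs from $p'$ to $p$, along $\gamma_{pq}$ to $g$, and then to $x$;
- the other runs from $z'$ to $z$, backwards along $\gamma_{pq}$ to $g$, and then to $x$.

The four connecting paths have total length at most $4\delta\Delta\le12\delta\ell$. The two legs together thus have price at most
$$(1+13\delta)\ell+4\cdot14\delta\ell=(1+69\delta)\ell. \tag{2}$$

*The links.* For each star and each member, keep only one leg of minimum price among those defined for this star and member. This keeps $O(|N|)$ legs. Cut each kept leg into $O(1)$ sections of length at most $\eta\Delta$, where $\Delta$ is the scale of its star, and place Steiner points at the ends of the sections. If the ends $a,b$ of a section are close, add the link $(a,b)$. Otherwise, link $a$ and $b$ to nearest hubs $y_a$ and $y_b$. Every link joins close points.

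*The spanning ratio.* Let $\sigma=1+100\delta\le2$. We show $d_{\mathcal G}(p,q)\le\sigma d(p,q)$ by induction on $d(p,q)$. Consider a section of length $s$ on a kept leg of the star obtained for $\gamma_{pq}$, and suppose that its ends $a,b$ are not close. Then $\rho(a)+\rho(b)<s$. Every point of the section thus has $\rho<s\le\eta\Delta$, so the section has price $5s$. Also $d(y_a,y_b)<2s<d(p,q)$, and the induction hypothesis gives $d_{\mathcal G}(a,b)\le s+2\cdot2s=5s$.

It follows that the distance in $\mathcal G$ along a kept leg of this star is at most its price. By (2), $d_{\mathcal G}(p',z')\le(1+69\delta)\ell$. We apply the induction hypothesis to $(p,p')$, $(z',z)$, and $(z,q)$, and use (1):
$$d_{\mathcal G}(p,q)\le12\delta\ell+(1+69\delta)\ell+\sigma\big(d(p,q)-(1-\delta)\ell\big)\le\sigma d(p,q). \qquad ∎$$

With this spanner we can cut the middle out of every link of high complexity.

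**Lemma 14.** *Let $\mathcal G_0$ be a graph with $E$ links between points of $P$, and let $1\le h\le m$ be an integer. There is a graph with $O(h)$ additional Steiner points, $O(E+h)$ links, and complexity $O(Em/h+m)$, in which distances between vertices of $\mathcal G_0$ grow by a factor of at most $1+100\delta$.*

*Proof.* Choose a uniformly random $h$-element set $R\subseteq V$. Keep each link that misses $R$. Replace every other link by two links: its part up to the first point of $R$, and its part from the last point of $R$. These are again shortest paths.

The first $i$ polygon vertices on a path all miss $R$ with probability at most $(1-h/m)^i$. Each original link thus contributes expected complexity $O(m/h)$. Fix an $R$ for which the total is $O(Em/h)$.

Let $N$ be the union of $R$ and the $h$-dense set of Lemma 8, and add the spanner of Lemma 13 for $N$. It replaces all removed parts, up to a factor $1+100\delta$ in length. By Observation 9, its complexity is $O(h)\cdot O(m/h)=O(m)$. ∎

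### 4.3 Reducing the number of sites

We now adapt the leaders of Lemma 4 to polygonal domains. We group the sites into cells of pairwise close sites, and give each cell a leader for every direction in which its sites have to travel. The difficulty is to keep the total number of leaders linear in the number of hubs. We use a multi-scale planar version of the closure lemma of Drange et al. [12].

Fix a set $N$ of hubs. Let $G$ be the overlay of the following paths, with all hubs included as vertices:

- the paths $\pi(p,q)$ between sites;
- a shortest path from each site to a nearest hub;
- for each $\pi(p,q)$, a shortest path from a point of it that minimizes $\rho$ to a nearest hub.

Let $r(v)$ be the distance in $G$ from a vertex $v$ to $N$. Then $r\ge\rho$, with equality at the sites and at the chosen minimizers. Fix a shortest-path forest of $G$ rooted at $N$. The *ray* of $v$ is the path from $v$ to its root. The function $r$ decreases along every ray.

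For each scale $\Delta$ of a pair of sites, define the *zone*
$$W_\Delta=\{v:\ \delta\Delta\le r(v)\le5\Delta\}.$$
Partition these scales into $O(1)$ *classes*, such that two scales of one class differ by a factor greater than $5/\delta$. Zones of one class are disjoint. We carry out the following construction separately for each class.

**Blob construction.** We maintain disjoint connected vertex sets, called *blobs*. Initially the blobs are the single hubs. The *base* $B(v)$ of a vertex $v$ is the first blob on its ray, so $B(v)$ contains $v$ if any blob does.

Process the scales $\Delta$ of the class in increasing order. A vertex is *free* if it lies in $W_\Delta$ and in no blob. A *probe* from a free vertex $u$ is a walk of length at most $\Delta$ from $u$ to a vertex $v$ with $r(v)\le5\Delta$, all of whose vertices except possibly the last are free. We then say that $u$ *reaches* $B(v)$. The walk of length zero is allowed.

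While some free vertex $u$ reaches four distinct blobs, take four corresponding probes. Continue each along the ray of its last vertex, and keep only the part before the first vertex that is not free. The union of these four parts becomes a new blob, *of scale $\Delta$*. It contains $u$, so the process terminates.

Blobs of larger scales lie entirely in $\{r>5\Delta\}$, so they do not affect the probes of scale $\Delta$. In the final state, therefore, **every free vertex reaches at most three blobs**.

The *basin* of a blob $A$ is the set of vertices whose final base is $A$. The basins are connected and partition the vertices of $G$. Contracting them gives a simple planar graph $K$ whose vertices are the blobs.

**Lemma 15.** *There are at most $4|N|$ blobs.*

*Proof.* Consider the creation of a blob of scale $\Delta$. Let $w$ be the first vertex that is not free on one of its four continued probes. Then $w$ is adjacent to the new blob, and $B(w)$ is the blob reached by that probe. Either $w$ lies in this blob, or $r(w)<\delta\Delta$. In both cases $B(w)$ never changes again, because later blobs lie in $\{r\ge\delta\Delta\}$.

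Every new blob is thus adjacent in $K$ to four earlier blobs. If there are $b$ new blobs, planarity gives $4b\le3(|N|+b)$, so $b\le3|N|$. ∎

For a site $p$, let $\mathcal B(p)$ consist of $B(p)$ and, if $p$ is free in the final state for some scale of the class, all blobs that it reaches. A vertex lies in at most one zone of the class, so $|\mathcal B(p)|\le3$.

**Lemma 16.** *There are $O(|N|)$ distinct pairs $(B(p),A')$ with $p\in S$ and $A'\in\mathcal B(p)$.*

*Proof.* By Lemma 15 and planarity, only $O(|N|)$ pairs of blobs are equal or adjacent in $K$. For any other pair $\{A,A'\}$ that occurs, fix a probe that starts in the basin of $A$ and ends in the basin of $A'$. Every prefix of a probe is a probe, so it visits at most three basins. It therefore contains a subwalk from the basin of $A$ to the basin of $A'$ whose interior is nonempty and lies in the basin of a third blob $C$. Call this subwalk the *witness* of the pair.

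An interior vertex $w$ of the witness is free and has base $C$. By walking along the witness in either direction, it reaches $A$ and $A'$. It reaches no further blob, so $w$ determines the pair $\{A,A'\}$. Witnesses of different pairs thus have disjoint interiors.

Fix $C$ and contract the basins of its neighbors in $K$. The witnesses through the basin of $C$ then exhibit their pairs as the edges of a simple planar graph on these neighbors. There are thus at most $3\deg_K(C)$ such pairs. Summing over $C$ gives $6|E(K)|=O(|N|)$. ∎

**Cells and leaders.** A blob of scale $\Delta$ is covered by four walks of length at most $6\Delta$. Partition it into $O(1)$ *pieces* of diameter at most $\delta\Delta$ in $G$. A hub is a single piece. Fix a vertex $z_b$ in each piece $b$.

The *home* of a vertex is the piece that contains the first blob vertex on its ray. The *cell* of a piece is the set of sites with that home. The *portals* of a site $p$ are the $O(1)$ pieces of the blobs in $\mathcal B(p)$.

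Any two sites $p,p'$ in one cell are close. To see this, let their rays enter their home at $w$ and $w'$. Either $w=w'$ is a hub, or $d_G(w,w')\le\delta\Delta\le r(w)$, where $\Delta$ is the scale of the blob. In both cases,
$$d(p,p')\le\big(r(p)-r(w)\big)+d_G(w,w')+\big(r(p')-r(w')\big)\le\rho(p)+\rho(p'). \tag{3}$$

If a site $p$ has home $a$ and portal $b$, let $c(a,b)$ be a site in the cell of $a$ that minimizes $d(\cdot,z_b)$. We call $c(a,b)$ a *leader of $p$*. Over all classes, each site has $O(1)$ leaders. By Lemma 16, the set $L$ of all leaders has size $O(|N|)$.

**Lemma 17.** *Let $p,q$ be sites at distance $\ell>0$. At least one of the following holds, where homes and portals refer to the class of their scale.*

1. *There are leaders $c$ of $p$ and $c'$ of $q$ with $d(p,c)+d(q,c')\le(2+16\delta)\ell$ and $d(c,c')\le(1+16\delta)\ell$.*
2. *The path $\pi(p,q)$ is clear, and the home of each of $p,q$ is a portal of the other.*
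3. *$\rho(p)\ge4\ell$ and $\rho(q)\ge4\ell$.*

*Proof.* Let $\Delta$ be the scale of $p,q$, and suppose that case 3 fails. Then all vertices of $\pi(p,q)$ have $r<5\Delta$.

If they are all free, then $\pi(p,q)$ is a probe in both directions, which gives the statement about portals. By the construction of $G$, the minimum of $\rho$ on the path equals the value of $r$ at one of its vertices. It is thus at least $\delta\Delta\ge\delta\ell$, and case 2 holds.

Otherwise, let $v$ and $v'$ be the first and last vertices of $\pi(p,q)$ that are not free, and let $b$ and $b'$ be their homes. Either $v=p$, or the path from $p$ to $v$ is a probe. So $b$ is a portal of $p$. The vertex $v$ lies in $b$ or has $r(v)<\delta\Delta$, and $b$ is a hub or belongs to a blob of scale at most $\Delta$. Hence $d(v,z_b)\le2\delta\Delta\le4\delta\ell$.

The leader $c$ of $p$ for the portal $b$ thus satisfies
$$d(c,z_b)\le d(p,z_b)\le d(p,v)+4\delta\ell .$$
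The same holds for $q$, $v'$, $b'$, and the corresponding leader $c'$. Since $d(p,v)+d(v,v')+d(v',q)=\ell$, the triangle inequality gives case 1. ∎

**Lemma 18.** *For every real $h\ge1$, there are a set $L\subseteq S$ of $O(h)$ sites and a set of $O(n)$ links between sites, each of complexity $O(m/h+1)$, with the following property. Together with any $\tau$-spanner for $L$, where $\tau\ge1$, these links form a $(1+16\delta)^2(\tau+2)$-spanner for $S$. The spanner for $L$ may use Steiner points.*

*Proof.* Take $N$ from Lemma 8, the leaders $L$ constructed above, and the stars of Corollary 12. In a star with center $x$, write $w(u)=d(u,x)$. We add three kinds of links, one for each case of Lemma 17.

1. Link every site to each of its leaders.
2. For each star, each class, and each ordered pair $(a,b)$ of pieces of that class, let $Q$ be the set of pairs $(u,v)$ of members that have their scale in this class, satisfy case 2, and have homes $a$ and $b$. If $Q\neq\emptyset$, choose $(u_0,v_0)\in Q$ minimizing $w(u_0)+w(v_0)$. Add the link $(u_0,v_0)$, and the links $(u,u_0)$ and $(v,v_0)$ for all $(u,v)\in Q$.
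3. For each star, let $c_x$ be a member minimizing $w$. Link $c_x$ to all members that are close to it.

The links $(u_0,v_0)$ are clear. All other links join close points, by (3) or by definition. Observation 9 thus bounds the complexity of each link.

There are $O(n)$ links of the first and third kinds. A member $u$ of a star occurs in $Q$ only if one of $a,b$ is its home and the other is one of its portals. It thus occurs in $O(1)$ sets $Q$ of this star. The number of links added for $Q$ is linear in the number of members occurring in $Q$. So there are also $O(n)$ links of the second kind.

Let $u,v$ be a demand pair of a star, and let $\ell=d(u,v)\le w(u)+w(v)$. In case 1, the route via the leaders has length at most $(1+16\delta)(\tau+2)\ell$. In case 2, the route $u,u_0,v_0,v$ has length at most
$$w(u)+w(v)+2\big(w(u_0)+w(v_0)\big)\le3\big(w(u)+w(v)\big).$$
In case 3, we have $d(u,c_x)\le2w(u)\le4\ell\le\rho(u)$, so $u$ is close to $c_x$, and so is $v$. The route via $c_x$ has length at most $2(w(u)+w(v))$.

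Corollary 12 with $\sigma=(1+16\delta)(\tau+2)$ completes the proof. ∎

### 4.4 A low complexity Steiner spanner

We first combine Lemmata 14 and 18 for the case $n\le m$.

**Lemma 19.** *Let $t\ge1$ be an integer, $n\le m$, and $k\ge0$. Then $S$ has a geodesic spanner with ratio $t(1+100\delta)^{t+1}$, at most $k$ Steiner points, and complexity $O\big(m(1+n/(k+1))^{2/t}\big)$. Its size is $O(n+n^2/(k+1))$ for $t=1$, and $O(n)$ for $t\ge2$.*

*Proof.* We may assume $k\le n$. Put $\kappa=k+1$.

For $t\le2$ we start from the stars of Corollary 12 and an integer $1\le h\le n$.

- For $t=2$, link all members of each star to a member nearest to its center. This gives a $2(1+16\delta)$-spanner with $O(n)$ links.
- For $t=1$, if a star has more than $n/h$ members, make its center a Steiner point and link it to all members. In every other star, link all pairs of members. This gives a $(1+16\delta)$-spanner with $O(h)$ Steiner points and $O(n^2/h)$ links.

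Lemma 14 reduces the complexity to $O(mn/h)$ for $t=2$ and to $O(mn^2/h^2)$ for $t=1$. It uses at most $ch$ Steiner points in total, for some constant $c\ge1$. If $k\ge c$, take $h=\lfloor k/c\rfloor$. If $k<c$, use the first graph without Lemma 14 for $t=2$, and the complete graph for $t=1$. Their complexities are $O(mn)$ and $O(mn^2)$, as required.

For $t\ge3$, apply Lemma 18 with $h=n^{1-2/t}\kappa^{2/t}=O(m)$. Its links have total complexity $O(nm/h)=O(m(n/\kappa)^{2/t})$. On the $O(h)$ leaders, build the spanner for $t-2$ by induction. Since $h/\kappa=(n/\kappa)^{(t-2)/t}$, its complexity is
$$O\big(m(1+h/\kappa)^{2/(t-2)}\big)=O\big(m(1+n/\kappa)^{2/t}\big).$$
The ratio follows from $(1+16\delta)^2\le1+100\delta$. The size is $O(n)$, where for $t=3$ we use $h^2/\kappa=n^{2/3}\kappa^{1/3}=O(n)$. ∎

When $n>m$, all but $O(m)$ sites can be handled with straight links. We show this by adapting the cone graph of Clarkson [10]. Two points *see* each other if the segment between them lies in $P$.

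**Lemma 20.** *There are a set $S'\subseteq S$ of $O(m)$ sites and a set of $O(n)$ links between sites, each a single segment, that together with any $\tau$-spanner for $S'$, where $\tau\geq1$, form a $\tau(1-\delta)^{-4}$-spanner for $S$.*

*Proof.* Let $X=S\cup V$ and $\beta=1/(1-\delta)$. At each $a\in X$, cover the directions that point into $P$ by $O(1)$ closed cones of angle at most $\delta$, each contained in $P$ near $a$. In each cone, draw an *arc* from $a$ to a nearest other point of $X$ that $a$ sees, if there is one.

Suppose that $a$ sees $b\in X\setminus\{a\}$. Let $a\to w$ be the arc of a cone containing $b$, and let $b'$ be the point of $ab$ with $|ab'|=|aw|$. The triangle $awb'$ lies in $P$. Indeed, a homothetic copy growing from $a$ could only be stopped early by a visible polygon vertex nearer than $w$, or by a boundary edge that crosses $aw$ or $ab$. Hence
$$d(w,b)\le|wb'|+|b'b|\le|ab|-(1-\delta)|aw|. \tag{4}$$
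Applying (4) repeatedly to the first segment of a shortest path shows that any $a,b\in X$ are joined by a directed path of arcs of length at most $\beta\,d(a,b)$.

Let $S'$ consist of the sites in $V$ and the sites that receive an arc from a point of $V$. We claim that for every $a\in V\cup S'$ and every site $p$, some $u\in S'$ sees $p$ and satisfies
$$d(a,u)+|up|\le\beta\,d(a,p). \tag{5}$$
We use induction on $d(a,p)$. If $a$ does not see $p$, continue from the first bend of $\pi(a,p)$. If $a$ sees $p$ and $a\in S'$, take $u=a$. Otherwise $a\in V\setminus S$, and we continue from the point $w\in V\cup S'$ given by (4) with $b=p$.

For each arc $p\to w$ that leaves a site, we add one straight link. It is $(p,w)$ if $w$ is a site. Otherwise it is $(p,u)$, with $u$ given by (5) for $a=w$.

Given sites $p,q$, follow the directed path from $p$ to $q$. If it is about to leave $S$, take the corresponding link to $S'$ and stop. This gives $u\in S'\cup\{q\}$ with $d_{\mathcal G}(p,u)+d(u,q)\le\beta^2d(p,q)$. If $u\ne q$, the same argument from $q$ towards $u$ gives $u'\in S'$ with $d_{\mathcal G}(q,u')+d(u',u)\le\beta^2d(q,u)$. Joining $u$ and $u'$ in the spanner for $S'$ yields $d_{\mathcal G}(p,q)\le\tau\beta^4d(p,q)$. ∎

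**Theorem 21.** *Let $S$ be a set of $n$ sites in a polygonal domain with $m$ vertices, and let the integer $t\ge1$ and $\varepsilon>0$ be constants. For every $k\ge0$, there is a geodesic $(t+\varepsilon)$-spanner for $S$ with at most $k$ Steiner points and complexity*
$$O\left(m\left(1+\frac{\min\{n,m\}}{k+1}\right)^{2/t}+n\right).$$
*For $t\ge2$, its size is $O(n)$.*

*Proof.* Choose $\delta\le1/100$ such that $t(1+100\delta)^{t+1}(1-\delta)^{-4}\le t+\varepsilon$. Lemma 20 gives a set $S'$ of $O(\min\{n,m\})$ sites, and links of total complexity $O(n)$. If necessary, subdivide boundary edges until $P$ has at least $|S'|$ vertices. This changes neither distances nor complexities, and leaves $O(m)$ vertices. Now apply Lemma 19 to $S'$. ∎

Theorems 6 and 21 together determine the trade-off.

**Corollary 22.** *For every constant $\sigma>1$ that is not an integer, $C_\sigma(m,n,k)=\Theta\big(F_{\lfloor\sigma\rfloor}(m,n,k)\big)$. The same bound holds if we restrict to simple polygons, allow relaxed links, or both.*

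## 5 Future work

For an integer ratio $t\ge2$ in polygons, our results place the complexity between $\Omega(F_t)$ and $O(F_{t-1})$. Is $O(F_t)$ achievable, as it is in trees? For ratio $1$ it is not, since sites in general position in a triangle need $\binom n2$ links when $k=0$.

We have not tried to make the construction of Section 4 fast, or to optimize its dependence on $\varepsilon$. Can a spanner of optimal complexity be computed in near-linear time, as the spanners of [3, 4] can? Finally, it would be interesting to determine the trade-off on polyhedral terrains, where a shortest path gains a segment whenever it crosses an edge.
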